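\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The Price of Connectivity for Domination\\ at Every Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The price of connectivity for domination of a connected graph is its connected domination number divided by its domination number. It is always less than $3$. For a real number $t$, consider the graphs in which every connected induced subgraph has price at most $t$. Forbidden induced subgraph characterizations of these classes have been obtained one at a time, and only for $t<7/3$.

We prove that for every $t<3$ the class is defined by finitely many forbidden induced subgraphs. Each of these classes can therefore be recognized in polynomial time, and the thresholds at which the class changes form an increasing sequence that tends to $3$.

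The main step is a structure theorem for the critical graphs, those whose price exceeds that of every connected proper induced subgraph. A critical graph with price above $2$ and domination number $k$ has at most $4k-2$ vertices. Unless it is a cycle, its cutvertices form a connected dominating set. The Camby--Schaudt list for $t=2$ follows in a few lines.
\end{abstract}

\section{Introduction}

A set $D$ of vertices \emph{dominates} a graph $G$ if every other vertex has a neighbor in $D$. The \emph{domination number} $\gamma(G)$ is the least size of such a set. When $G$ is connected, the \emph{connected domination number} $\gamma_c(G)$ is the least size of a dominating set that induces a connected subgraph.

Given a dominating set $D$ of a connected graph, let $J(D)$ be the graph on $D$ in which two vertices are adjacent when their distance in $G$ is at most $3$. This graph is connected. Realizing the edges of one of its spanning trees by short paths gives the following fact, which goes back to Duchet and Meyniel~\cite{DM}.

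\begin{observation}\label{obs}
Every dominating set $D$ of a connected graph is contained in a connected set of at most $3|D|-2$ vertices.
\end{observation}

We call $\gamma_c(G)/\gamma(G)$ the \emph{Price of Connectivity} (PoC) of $G$, or simply its \emph{price}. It lies in $[1,3)$. The path $P_{3k}$ and the cycle $C_{3k}$ have price $3-2/k$, so the constant $3$ cannot be lowered.

Ratios of this kind were introduced by Cardinal and Levy~\cite{CL} for vertex cover. Camby, Cardinal, Fiorini and Schaudt~\cite{CCFS} then proposed to classify, for each threshold $t$, the graphs in which the ratio is at most $t$ on all induced subgraphs. They found finite lists of forbidden induced subgraphs for vertex cover up to $t=3/2$, and began the study of the critical graphs from which all such lists are drawn. The companion paper of Camby and Schaudt~\cite{CS} took up the same program for domination. We settle its finiteness question for domination at all thresholds.

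Finiteness is not a formality here. Deleting a vertex removes a requirement and may lower $\gamma_c$, so a lower bound on $\gamma_c$ need not be visible in a small induced subgraph. The natural remedy is to keep a connected dominating set together with a private neighbor for each vertex that could otherwise be dropped. But these neighbors may be adjacent to each other and offer new shortcuts. Most of our work goes into choosing them so that they do not.

All graphs are finite and simple. A vertex set is \emph{connected} if it induces a connected subgraph. We write $N[X]$ for the closed neighborhood of $X$, and $N_S(v)$ for the set of neighbors of $v$ in $S$. A graph is \emph{$\mathcal F$-free} if no member of $\mathcal F$ is isomorphic to one of its induced subgraphs. We often use that a cutvertex belongs to every connected dominating set.

The first thresholds are well understood. Zverovich~\cite{Z} proved that $\gamma_c=\gamma$ holds for all connected induced subgraphs exactly in $(P_5,C_5)$-free graphs. Camby and Schaudt~\cite{CS} proved that $\gamma_c\le\gamma+1$ holds for all of them exactly in $(P_6,C_6)$-free graphs. They also showed that $(P_8,C_8)$-free graphs have price at most $2$, and conjectured a list of three graphs for $t=2$. A proof of this conjecture by Bonamy, Bousquet, Klimo\v{s}ov\'a and Ouvrard is, as far as we know, contained in~\cite{O}. It covers all $t\in[2,7/3)$, and we know of no characterization for any $t\ge 7/3$. Camby~\cite{C} studied critical graphs for domination, in particular critical trees. Prices of connectivity for cycle transversals were investigated in~\cite{BHKP,HJMP}.

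\section{Our results}

The proofs are collected in Section~\ref{sec:proofs}.

\subsection{PoC-Near-Perfect Graphs}

Following~\cite{CCFS}, a graph is \emph{PoC-near-perfect with threshold $t$} if all its connected induced subgraphs have price at most $t$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every real $t\in[1,3)$ there is a finite family $\mathcal F_t$ of connected graphs such that the following assertions are equivalent for every graph $G$:
\begin{enumerate}[(i)]
\item $\gamma_c(F)\le t\cdot\gamma(F)$ for every connected induced subgraph $F$ of $G$.
\item $G$ is $\mathcal F_t$-free.
\end{enumerate}
For $t\ge2$, the members of $\mathcal F_t$ have at most $4n^{3n}$ vertices, where $n=\lceil 3/(3-t)\rceil$.
\end{theorem}

We have not tried to optimize the bound. Testing for each member of $\mathcal F_t$ gives the next statement.

\begin{corollary}
For every fixed $t$, PoC-near-perfect graphs with threshold $t$ can be recognized in polynomial time.
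\end{corollary}

By contrast, for fixed rational $t\in(1,3)$ it is $\Theta_2^p$-complete to decide whether the price of the graph itself is at most $t$~\cite{CS}.

\subsection{PoC-Critical Graphs}

A connected graph is \emph{critical} if each of its connected proper induced subgraphs has a strictly smaller price. Theorem~\ref{thm:main} rests on the following description.

\begin{theorem}\label{thm:critical}
Let $G$ be a critical graph with price greater than $2$.
\begin{enumerate}[(i)]
\item $G$ has at most $4\gamma(G)-2$ vertices.
\item Either $G$ is a cycle, or its cutvertices form a connected dominating set.
\end{enumerate}
\end{theorem}

Cycles and graphs with many pendant vertices are also the obstructions in the structural domination theorem of Bacs\'o~\cite{B} and Tuza~\cite{T}, and forcing vertices by pendant private neighbors is an idea from that line of work. Their theorem does not control the domination number of the subgraph it produces, which is the difficulty here.

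Theorem~\ref{thm:main} also tells us where the interesting thresholds lie.

\begin{corollary}\label{cor:discrete}
For every $t<3$, only finitely many critical graphs have price at most $t$. The thresholds at which the class of PoC-near-perfect graphs changes form an increasing sequence with limit $3$.
\end{corollary}

\subsection{The Threshold 2}

To show that Theorem~\ref{thm:critical} is usable for explicit lists, we derive from it the list conjectured in~\cite{CS}. We claim no priority for this statement (see~\cite{O}). The graph $H$ is drawn in Fig.~\ref{fig:H}.

\begin{theorem}\label{thm:two}
Let $2\le t<7/3$. A graph is PoC-near-perfect with threshold $t$ if and only if it is $(P_9,C_9,H)$-free.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,every node/.style={draw,circle,fill=black,minimum size=4pt,inner sep=0pt}]
\foreach \i in {1,...,8} {\node (v\i) at (\i,0) {};}
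\node (a) at (4.5,0.85) {};
\node (b) at (4.5,1.7) {};
\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8);
\draw (v4)--(a)--(v5);
\draw (a)--(b);
\end{tikzpicture}
\caption{The graph $H$, with $\gamma=3$ and $\gamma_c=7$.}
\label{fig:H}
\end{figure}

\section{Proofs}\label{sec:proofs}

\subsection{Minimal graphs}

Call a connected graph \emph{$t$-minimal} if its price exceeds $t$ while all its connected proper induced subgraphs have price at most $t$. A critical graph with price above $2$ is $t$-minimal for some $t\ge2$, and every $t$-minimal graph is critical.

Throughout Sections 3.1--3.4 we fix $t\ge2$, a $t$-minimal graph $G$, and a minimum dominating set $D$ of $G$. We put $k=|D|$. By Observation~\ref{obs}, $k\ge3$.

If $D'$ is a nonempty proper subset of $D$ that is connected in $J(D)$, then $G[N[D']]$ is connected and dominated by $D'$. It is therefore a proper subgraph of $G$, and
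\begin{equation}\label{eq:sub}
\gamma_c(G[N[D']])\le t|D'|.
\end{equation}

The first lemma is due to Camby~\cite{C}. We include a proof.

\begin{lemma}\label{lem:indep}
The set $D$ is independent.
\end{lemma}
\begin{proof}
Suppose that $d_1,d_2\in D$ are adjacent. Take a spanning tree of $J(D)$ containing the edge $d_1d_2$. Deleting this edge splits $D$ into connected parts $D_1\ni d_1$ and $D_2\ni d_2$. Let $X_i$ be a minimum connected dominating set of $G[N[D_i]]$.

Since $d_2\in N[D_1]$, the set $X_1$ contains a vertex of $N[d_2]$, and that vertex is dominated by $X_2$. So $X_1\cup X_2$ is a connected dominating set of $G$. By~\eqref{eq:sub} it has at most $tk$ vertices, a contradiction.
\end{proof}

\subsection{Frames}

We call the vertices of $D$ \emph{centers}. Any other vertex is \emph{shared} if it is adjacent to at least two centers, and \emph{private} otherwise.

A \emph{frame} is a connected set $S\supseteq D$. The following notions are relative to $S$. Put $A=S\setminus D$. By Lemma~\ref{lem:indep}, every center has a neighbor in $A$.
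\begin{itemize}
\item A \emph{connector} is the vertex set of a component of $G[A]$.
\item A center is \emph{spare} if it has exactly one neighbor in $S$ and this neighbor is shared. The neighbor is then called \emph{rich}.
\item A center is a \emph{terminal} if it is not spare and all its neighbors in $S$ lie in one connector.
\item $U$ is the set of vertices outside $S$ all of whose neighbors in $S$ are terminals.
\item Two distinct terminals are in \emph{conflict} if they are joined by a path with one or two inner vertices, all in $U$.
\end{itemize}
The terminals are the centers that we shall force by pendant vertices from $U$, and conflicts are what can prevent this. The plan is to choose a frame that can be cut into pieces without internal conflicts.

We measure frames by two quantities. The \emph{weight} $\omega(B)$ of a set $B\subseteq A$ is $0$ if $B$ is empty, $1$ if $B$ is a single vertex that is not rich, and $2$ otherwise. A \emph{grouping} is a partition of $A$ into \emph{groups} such that every connector lies within a group and every center has neighbors in at most two groups. For instance, $\{A\}$ is a grouping. Define
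\begin{align*}
p(S)&=|A|-\max_{\mathcal B}\sum_{B\in\mathcal B}\omega(B),\qquad\text{over all groupings $\mathcal B$,}\\
q(S)&=(\text{number of edges between $D$ and $A$})+(\text{number of terminals}).
\end{align*}

\begin{lemma}\label{lem:delete}
Let $S$ be a frame, and let $x\in S\setminus D$ be such that $S-x$ is a frame. Then $p(S-x)\le p(S)$ and $q(S-x)\le q(S)$. If $q(S-x)=q(S)$, then every center adjacent to $x$ is a terminal of $S-x$.
\end{lemma}
\begin{proof}
The vertex $x$ is not rich, since otherwise a spare center would be isolated in $S-x$. Hence spare centers stay spare and rich vertices stay rich. Deleting $x$ from a grouping of $S$ gives a grouping of $S-x$ whose total weight is smaller by at most one. As $|A|$ drops by one, $p$ does not increase.

Let $a$ be the number of centers adjacent to $x$. The number of edges counted by $q$ drops by $a$. A terminal of $S-x$ that is not adjacent to $x$ was already a terminal of $S$. So there are at most $a$ new terminals, and there are $a$ only if every center adjacent to $x$ is one.
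\end{proof}

From now on, $S$ is a frame for which $(p(S),q(S),|S|)$ is lexicographically least. By Lemma~\ref{lem:delete}, every vertex of $A$ is a cutvertex of $G[S]$. Observation~\ref{obs}, applied to $G[S]$, gives a frame $S_0\subseteq S$ with at most $3k-2$ vertices. No vertex of $S\setminus S_0$ can be a cutvertex of $G[S]$, so
\begin{equation}\label{eq:size}
|S|\le 3k-2.
\end{equation}

Let $x\in A$, and let $C(x)$ be its connector. The \emph{sides} of $x$ are the vertex sets of the components of $G[S-x]$. We call $x$ \emph{thin} if it has exactly two sides.

A side $\Sigma$ is \emph{bare} if $\Sigma\cap C(x)$ is empty. In this case it contains a center adjacent to $x$. It is \emph{light} if $\Sigma\cap C(x)$ is a single vertex $y$ that is not rich. In this case $x$ is adjacent to $y$, and is the only neighbor of $y$ in $A$.

Join two sides of $x$ when they contain two terminals in conflict, and call the components of the resulting graph on the sides \emph{classes}. The vertex $x$ is \emph{loose} if its sides form one class, and \emph{firm} otherwise. A rich vertex is firm, because its spare center is a side containing no terminal.

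\begin{lemma}\label{lem:loose}
If $x$ is loose and has $b$ bare sides and $\ell$ light sides, then $2b+\ell\ge3$. In particular, if $x$ is thin and loose, then $|C(x)|\le2$.
\end{lemma}
\begin{proof}
Let $\Sigma_0,\dots,\Sigma_r$ be the sides of $x$, with $r\ge1$. They form one class, so $r$ conflicts suffice to connect them. Let $Q\subseteq U$ be the set of inner vertices of $r$ corresponding paths. Then $1\le|Q|\le 2r$, and $S'=(S-x)\cup Q$ is a frame. No spare center is adjacent to $x$ or to $Q$, so rich vertices stay rich.

Take a grouping of $S$ of maximum weight, and let $B$ be the group containing $x$. Replace $B$ by the nonempty sets among the $B\cap\Sigma_i$, and add $Q$ as a new group. This is a grouping of $S'$, for the following reasons. There are no edges between $Q$ and $A$, or between different sides. A center has neighbors in at most one of the sets $B\cap\Sigma_i$. A center adjacent to $Q$ is a terminal of $S$, and so had neighbors in only one group before.

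We have $\omega(B)\le 2$, and $|Q|$ exceeds the weight of $Q$ by at most $2r-2$. Therefore
\[
0\le p(S')-p(S)\le -1+2+(2r-2)-\sum_{i=0}^r\omega(B\cap\Sigma_i).
\]
Since $C(x)\subseteq B$, the sum is at least $2(r+1)-2b-\ell$. This gives $2b+\ell\ge3$.

If $x$ is thin, it follows that one side is bare and the other is bare or light.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $x$ be thin and loose, and let $d$ be a center adjacent to $x$. Then $N_S(d)\setminus\{x\}$ is contained in one connector, and does not consist of a single shared vertex.
\end{lemma}
\begin{proof}
If some vertex of $U$ has neighbors in both sides of $x$, let $Q$ consist of this vertex. Otherwise let $Q$ consist of the two inner vertices of a path giving a conflict between the two sides. In either case, no center has two neighbors in $Q$.

The set $Q$ is a new connector of the frame $S\cup Q$. Taking it as a new group shows that $p(S\cup Q)\le p(S)$. Each center adjacent to $Q$ gains one edge and stops being a terminal, so $q(S\cup Q)=q(S)$.

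The set $S'=(S\cup Q)-x$ is a frame. By Lemma~\ref{lem:delete} and the choice of $S$, we get $p(S')=p(S)$ and $q(S')=q(S\cup Q)$. Hence $d$ is a terminal of $S'$. If $N_S(d)\setminus\{x\}$ is nonempty, then $d$ has no neighbor in the connector $Q$, so this set equals $N_{S'}(d)$. The claim now follows from the definition of a terminal.
\end{proof}

\subsection{Cutting the frame into pieces}

Fix a center as the \emph{root}. For $x\in A$, the side containing the root is the \emph{upper} side of $x$, and the others are \emph{lower} sides.

\begin{lemma}\label{lem:types}
Every loose vertex $x$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $x$ is shared and has a bare lower side.
\item $x$ has a light lower side $\Sigma$ and is adjacent to a center outside $\Sigma$.
\item $x$ is private, its center lies in a bare lower side, and its upper side is light.
\end{enumerate}
\end{lemma}
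\begin{proof}
We use Lemma~\ref{lem:loose}. If no side is bare, there are three light sides. Two of them are lower, and any center adjacent to $x$ lies outside one of these two. This gives (b). If two sides are bare, then (a) holds.

Otherwise there is one bare side and at least one light side. If this light side is lower, then (b) holds. If it is upper, then the bare side is lower, and (a) or (c) holds.
\end{proof}

The \emph{type} of a loose vertex is the first of (a), (b), (c) that it satisfies.

Every vertex of $A$ now \emph{selects} one or two of its neighbors in $S$. A rich vertex selects a single center, which is not spare if possible.

A vertex $x$ that is not rich selects a pair $(h,m)$ of neighbors lying in different sides of $x$, where $h$ is a center. The pair must be \emph{admissible}, in the following sense.
\begin{itemize}
\item If $x$ is firm, the sides containing $h$ and $m$ are in different classes.
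\item If $x$ has type (a), then $h$ lies in a bare lower side.
\item If $x$ has type (b), then $m$ is the vertex of $C(x)$ in a light lower side.
\item If $x$ has type (c), then $m$ is the vertex of $C(x)$ in the upper side.
\end{itemize}
An admissible pair always exists. We add one rule of preference.
\begin{itemize}
\item[(P)] If some admissible pair for $x$ contains no center from the upper side of $x$, then $x$ selects such a pair.
\end{itemize}

An edge is \emph{selected} if one of its ends selects the other. Centers select nothing. The \emph{pieces} are the vertex sets of the components of the graph on $S$ formed by the selected edges.

Let $\Pi$ be a path of selected edges between two centers. The centers on $\Pi$ divide it into \emph{segments}. A segment with $s$ inner vertices has $s+1$ edges, each selected by an inner vertex. So some inner vertex selects both of its neighbors on $\Pi$. We call such a vertex a \emph{pivot}. A pivot is not rich, and its two neighbors on $\Pi$ lie in different sides. It therefore separates the ends of $\Pi$ in $G[S]$, which proves the next lemma.

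\begin{lemma}\label{lem:cycle}
Two centers in the same piece do not lie on a common cycle of $G[S]$.
\end{lemma}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:conflict}
If two terminals in the same piece are in conflict, then $G[S]$ is a path, and its two ends are the only terminals.
\end{lemma}
\begin{proof}
Let $\Pi$ be a path of selected edges between two terminals in conflict. Say that $\Pi$ \emph{crosses} a vertex $x\in A$ if $x$ lies on $\Pi$ and its two neighbors on $\Pi$ are in different sides of $x$. These two sides contain the ends of $\Pi$, so they are in the same class. Consequently every pivot is loose, and so is every thin vertex crossed by $\Pi$.

A segment is a \emph{link} if it has exactly two inner vertices, these form a connector, and both are thin and crossed by $\Pi$. A \emph{descent} is an edge $vd$ of $\Pi$ such that $v$ is shared and $d$ is a center in a bare lower side of $v$.

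\medskip
\textbf{Step 1.} \emph{Every segment is a link or contains a descent.}

Let $x$ be a pivot of the segment, with selected pair $(h,m)$. If $x$ has type (a), then $xh$ is a descent.

Otherwise $y=m$ is the vertex of $C(x)$ in a light side of $x$. So $y$ is not rich, and $x$ is its only neighbor in $A$. The segment is therefore $h,x,y,d$ for some center $d$, which is selected by $y$. Every side of $y$ that does not contain $x$ is bare.

\textbf{Case 1.} The vertex $x$ has type (b). Then $x$ lies in the upper side of $y$, and all lower sides of $y$ are bare.

Suppose that $y$ is private. Then $y$ has degree two in $G[S]$, so it is thin and crossed by $\Pi$. Lemma~\ref{lem:loose} gives $C(x)=\{x,y\}$. Thus all sides of $x$ other than that of $y$ are bare. There is only one such side: this is clear if $x$ is private, and if $x$ is shared it holds because $x$ does not have type (a). So $x$ is thin, and the segment is a link.

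Suppose that $y$ is shared. If $y$ is loose, it has type (a). If $y$ is firm, one of its lower sides is in a different class from its upper side. In both cases $y$ has an admissible pair consisting of a center in a lower side together with $x$. By (P), $d$ lies in a lower side of $y$. So $yd$ is a descent.

\textbf{Case 2.} The vertex $x$ has type (c). Then $y$ is the only neighbor of $x$ in the upper side of $x$, so $xy$ is a bridge of $G[S]$. Hence $\Pi$ crosses $y$, and $x$ lies in a lower side $X$ of $y$.

If $y$ is thin, then Lemma~\ref{lem:loose} gives $C(x)=\{x,y\}$. As $x$ is private, it is thin as well, and the segment is a link.

Otherwise $y$ has at least two bare sides. So it is shared and has a bare lower side. Suppose that $d$ lies in the upper side of $y$. Then $X$ and the upper side are in the same class. If $y$ is loose, it has type (a). If $y$ is firm, there is a side in another class, and this side is lower and bare. In both cases $y$ has an admissible pair consisting of a center in a bare lower side together with $x$. This contradicts (P). So $d$ lies in a lower side of $y$, and $yd$ is a descent.

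\medskip
\textbf{Step 2.} \emph{There is no descent.}

Otherwise choose a descent $vd$ for which the side $\Sigma$ of $v$ containing $d$ is smallest. Since $\Sigma$ is bare, $v$ is the only neighbor of $d$ in $C(v)$. If all neighbors of $d$ in $S$ lay in one connector, $d$ would be spare. So $d$ is not a terminal, and $\Pi$ continues beyond $d$ with a segment contained in $\Sigma$.

Let $x$ be the neighbor of $d$ on this segment. If $x$ were thin and loose, Lemma~\ref{lem:thin} would put $N_S(d)\setminus\{x\}$ inside $C(v)$. This set would then equal $\{v\}$, which the same lemma forbids. So the segment is not a link. By Step 1 it contains a descent $v'd'$, with $v'\in\Sigma$.

The set $S\setminus\Sigma$ is connected and contains the root. Hence every lower side of $v'$ is a proper subset of $\Sigma$. This contradicts the choice of $vd$.

\medskip
\textbf{Step 3.} \emph{Conclusion.}

By Steps 1 and 2, all segments are links. Let $d$ be a center on $\Pi$, and let $x$ be a neighbor of $d$ on $\Pi$. Since $\Pi$ crosses $x$, the vertex $x$ is the only neighbor of $d$ in the two-vertex connector $C(x)$.

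If $d$ is an end of $\Pi$, then it is a terminal. So $N_S(d)=\{x\}$, and $x$ is private. If $d$ has a second neighbor $x'$ on $\Pi$, then Lemma~\ref{lem:thin} applied to $x'$ shows that $N_S(d)=\{x,x'\}$ and that $x$ is private.

Thus every edge of $G[S]$ incident with a vertex of $\Pi$ belongs to $\Pi$. As $S$ is connected, $G[S]=\Pi$. Each inner center has neighbors in two connectors, so it is not a terminal.
\end{proof}

\subsection{PoC-Critical Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
We keep the notation above. Let $T$ be an inclusion-minimal set of terminals such that every vertex of $U$ has a neighbor in $T$. For each $d\in T$, choose $w_d\in U$ whose only neighbor in $T$ is $d$. Let $Z$ be obtained from $S$ by deleting the terminals outside $T$.

The set $Z$ is connected: a path through a terminal can be rerouted through the connector containing its neighbors, and every center has a neighbor in $A$. It is also dominating, by the definitions of $U$ and $T$. Hence
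\begin{equation}\label{eq:Z}
|Z|\ge\gamma_c(G)>tk.
\end{equation}

\textbf{Case 1.} Some piece contains two terminals in conflict.

By Lemma~\ref{lem:conflict}, $G[S]$ is a path whose ends are the only terminals. So $S\cup\{w_d:d\in T\}$ induces a path or a cycle with $|Z|+2$ vertices. This subgraph is dominated by $D$ and has connected domination number $|Z|$. By~\eqref{eq:Z} its price exceeds $t$, so it is all of $G$. It has at most $3k$ vertices by~\eqref{eq:size}, and both assertions hold.

\textbf{Case 2.} No piece contains two terminals in conflict.

Call a piece \emph{trivial} if it consists of a single spare center. For every other piece $P$, put $D_P=D\cap P$, and let $R_P$ be the subgraph of $G$ induced by
\[
P\;\cup\;\bigcup_{d\in D_P}N_S(d)\;\cup\;\{w_d: d\in T\cap P\}.
\]
Every vertex of $A$ selects a center. So $R_P$ is connected and dominated by $D_P$. Since $D$ is independent, $R_P$ contains no centers outside $D_P$. Since $P$ contains no conflict, each added vertex $w_d$ is a pendant vertex of $R_P$, attached to $d$.

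The following vertices of $P$ are cutvertices of $R_P$.
\begin{itemize}
\item Every $d\in T\cap P$, because of $w_d$.
\item Every $x\in A\cap P$ that is not rich. Its two selected neighbors belong to $P$ and lie in different sides of $x$.
\item Every center $d\in P$ that is neither spare nor a terminal. It has neighbors in two connectors. A path between these neighbors in $R_P-d$ would lie in $S$ and pass through another center of $D_P$, contradicting Lemma~\ref{lem:cycle}.
\end{itemize}

The remaining vertices of $Z\cap P$ are rich or spare. A spare center in $P$ was selected by its rich neighbor, which selects nothing else. Every dominating set of $R_P$ contains one of these two vertices. Writing $\rho(P)$ for the number of rich vertices in $P$, we obtain
\begin{equation}\label{eq:piece}
|Z\cap P|\le\gamma_c(R_P)+\rho(P).
\end{equation}

Let $s$ be the number of trivial pieces. A rich vertex selects a spare center only when all its centers, at least two in number, are spare. So every rich vertex is adjacent to a spare center that it does not select, and this center is a trivial piece. Hence there are at most $s$ rich vertices.

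If $\gamma_c(R_P)\le t|D_P|$ held for all nontrivial pieces, then~\eqref{eq:piece} and $t\ge2$ would give
\[
|Z|\le t(k-s)+2s\le tk,
\]
contradicting~\eqref{eq:Z}. So some $R_P$ has $\gamma_c(R_P)>t|D_P|\ge t\gamma(R_P)$, and minimality gives $R_P=G$.

In particular $D_P=D$. So $P$ is the only piece, $s=0$, and there are no rich vertices and no spare centers. Every vertex of the connected dominating set $Z$ is thus a cutvertex of $G$, and $Z$ contains all cutvertices. Finally, $G$ has $|S|+|T|\le 4k-2$ vertices by~\eqref{eq:size}.
\end{proof}

\subsection{PoC-Near-Perfect Graphs}

It remains to bound the domination number of a $t$-minimal graph. We show that such a graph has long pendant paths at its extremities.

\begin{lemma}\label{lem:legs}
Let $t\ge2$, and let $G$ be a $t$-minimal graph that is not a cycle. Let $K$ be its set of cutvertices and $D$ a minimum dominating set. Let $e_1,\dots,e_s$ be the vertices of $J(D)$ that are not cutvertices of $J(D)$.
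\begin{enumerate}[(i)]
\item Exactly one edge $x_iy_i$ leaves $N[e_i]$, where $y_i\in N(e_i)$. Moreover $x_i\notin D$, and there is $w_i\in N(e_i)$ such that $x_iy_ie_iw_i$ is an induced path.
\item $x_i\in K$ and $K\cap N[e_i]=\{y_i,e_i\}$, and the set $K\setminus\{x_i,y_i,e_i\}$ is connected.
\item The sets $N[e_i]$ are pairwise disjoint. The vertices $x_1,\dots,x_s$ are distinct and lie outside all these sets.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $k=|D|\geq 3$ and $c=\gamma_c(G)$. By Theorem~\ref{thm:critical}, $K$ is the only connected dominating set with at most $c$ vertices.

Let $G_i=G[N[D-e_i]]$, and let $X_i$ be a minimum connected dominating set of $G_i$. By~\eqref{eq:sub}, $|X_i|\le tk-t<c-2$. If $e_i$ were within distance two of $X_i$, adding at most two vertices to $X_i$ would give a connected dominating set of $G$ with fewer than $c$ vertices. So its distance from $X_i$ is at least three. It follows that $G_i=G-N[e_i]$.

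Let $xy$ be any edge with $x\in V(G_i)$ and $y\in N[e_i]$. Then $x\notin X_i$ and $y\ne e_i$. The set $X_i\cup\{x,y,e_i\}$ is connected and dominating, and has at most $c$ vertices. So it equals $K$. This determines $x$ and $y$, and proves (ii).

We have $x_i\notin D$ because $y_i\notin V(G_i)$. The connected set $K-e_i$ is not dominating, so some $w_i\in N(e_i)$ is neither equal nor adjacent to $y_i$. This proves (i).

Let $j\neq i$. The set $N[e_j]$ lies in $G_i$, so it is disjoint from $N[e_i]$. If $x_i\in N[e_j]$, then $x_iy_i$ is the only edge leaving either set. Then $V(G)=N[e_i]\cup N[e_j]$, contradicting $k\ge3$.

Suppose finally that $x_i=x_j$. The connected set $X_i$ contains $e_j$ and avoids $x_j$, so $X_i\subseteq N[e_j]$. Then $X_i$ does not dominate a center adjacent to $x_i$, although such a center lies in $G_i$. This contradiction proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
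Let $\mathcal F_t$ be the family of $t$-minimal graphs, up to isomorphism. Then (i) and (ii) are equivalent, and we must show that $\mathcal F_t$ is finite.

The graphs $P_5$ and $C_5$ have price $3/2$, and $P_6$ and $C_6$ have price $2$. Also, $\gamma=1$ implies $\gamma_c=1$. So the results of~\cite{Z,CS} quoted in the introduction give $\mathcal F_t=\{P_5,C_5\}$ for $1\le t<3/2$, and $\mathcal F_t=\{P_6,C_6\}$ for $3/2\le t<2$.

Let $t\ge2$ and $n=\lceil3/(3-t)\rceil\ge3$. Let $G$ be $t$-minimal, with $k=\gamma(G)$. By Theorem~\ref{thm:critical}, it suffices to prove $k\le n^{3n}$.

Define an \emph{$n$-spider} as follows. Take a vertex $a$ adjacent to vertices $b_1,\dots,b_n$, with arbitrary edges among the $b_i$. At each $b_i$ attach a pendant path with three new vertices. This graph has at least $3n$ cutvertices and a dominating set of size $n+1$. So its price is at least $3-3/(n+1)>t$. The path $P_{3n}$ has price $3-2/n>t$.

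If $G$ contains one of these graphs as an induced subgraph, then it equals that graph and $k\le n+1$. So assume that it contains none. If $G$ is a cycle, then $k\le n$. Otherwise we use Lemma~\ref{lem:legs} and its notation.

The diameter of $G$, and hence that of $J(D)$, is at most $3n-2$. The leaves of a breadth-first search tree of $J(D)$ are not cutvertices of $J(D)$. Therefore
\begin{equation}\label{eq:leaves}
k\le(3n-2)s+1.
\end{equation}

By Lemma~\ref{lem:legs}, deleting all the sets $N[e_i]$ leaves a connected graph containing $x_1,\dots,x_s$. In this graph, let $Y$ be an inclusion-minimal connected set containing $x_1,\dots,x_s$. Let $G^+$ be the subgraph of $G$ induced by $Y$ and all the vertices $y_i,e_i,w_i$.

Suppose that some $a\in Y$ has $n$ neighbors $b_1,\dots,b_n$ in $Y$. By the minimality of $Y$, each $b_i$ either equals some $x_j$ or separates some $x_j$ from $a$ in $G[Y]$. So $G^+-b_i$ has a component $\Lambda_i$ that avoids $a$ and contains a vertex $w_j$ at distance at least three from $b_i$.

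For $i'\ne i$, the connected set $\Lambda_{i'}\cup\{b_{i'}\}$ lies in the component of $G^+-b_i$ containing $a$. So the $\Lambda_i$ are disjoint, and no edge joins two of them. From each $\Lambda_i$ take the first three vertices of a shortest path from $b_i$ to that vertex $w_j$. Together with $a,b_1,\dots,b_n$ they induce an $n$-spider, a contradiction.

Thus $G[Y]$ has maximum degree less than $n$. Being $P_{3n}$-free, it has diameter at most $3n-2$. Hence $s\le|Y|\le n^{3n-2}$, and~\eqref{eq:leaves} gives $k\le n^{3n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
A critical graph with more than one vertex and price at most $t$ is $t'$-minimal for some $t'\in[1,t)$. If $t'<2$, it is one of $P_5,C_5,P_6,C_6$. Otherwise its order is bounded in terms of $t$, since the bound in Theorem~\ref{thm:main} is nondecreasing in the threshold.

The class changes exactly at the prices of critical graphs, so it changes finitely often below any $t<3$. It changes infinitely often in total, because the prices of the paths $P_{3k}$ tend to $3$.
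\end{proof}

\subsection{The Threshold 2}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The graphs $P_9$, $C_9$ and $H$ have price $7/3$. It remains to show that no $2$-minimal graph $G$ is $(P_9,C_9,H)$-free. Suppose that one is. Cycles of length at most eight have price at most $2$, and longer cycles are excluded. So Lemma~\ref{lem:legs} applies, with $s\ge2$.

The vertices $x_1,\dots,x_s$ are pairwise adjacent. Otherwise a shortest path between two of them, extended by their pendant paths, would contain an induced $P_9$. If $s\ge3$, then the paths $x_1y_1e_1w_1$ and $x_2y_2e_2w_2$ together with $x_3$ and $y_3$ induce $H$. So $s=2$, and $J(D)$ is a path with ends $e_1$ and $e_2$.

Let $d_i$ be a center adjacent to $x_i$. In the sequence $e_1,d_1,d_2,e_2$, consecutive terms are equal or adjacent in $J(D)$. Therefore $D=\{e_1,d_1,d_2,e_2\}$, possibly with $d_1=d_2$.

Let $K'=K\setminus\{x_1,y_1,e_1,x_2,y_2,e_2\}$. This set is nonempty, since $|K|>2\gamma(G)\ge6$. For $u\in K'$, the graph $G-u$ has a component $\Lambda$ avoiding $x_1$ and $x_2$. It contains no center, so $u$ is a center. Also $u$ is not adjacent to both $x_1$ and $x_2$, as otherwise $u$, one of its neighbors in $\Lambda$, and the two paths would induce $H$.

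By Lemma~\ref{lem:indep}, $K'$ is independent. Since $K$ is connected, a vertex $u\in K'$ has exactly one neighbor in $K$, say $x_1$. But then $K\setminus\{x_1,y_1,e_1\}$ is disconnected, contradicting Lemma~\ref{lem:legs}(ii).
\end{proof}

\end{document}
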